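\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{stmaryrd}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\genKm}{K_n(A)}
\newcommand{\hilbA}{A^{[n]}}
\newcommand{\quotA}{A^{(n)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Natural automorphisms of generalized Kummer varieties]{Natural automorphisms of generalized Kummer varieties and Enriques varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


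\begin{abstract}
We give a short, elementary proof of the theorem of Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti that an automorphism of a generalized Kummer variety preserving the exceptional divisor is induced by an automorphism of the torus. We also obtain their Enriques varieties of index $2$, $3$ and $4$ by a single argument.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a surface acts on its Hilbert schemes of points and preserves the divisor of non-reduced subschemes, and one may ask whether this property characterizes the automorphisms so obtained, which are called \emph{natural}. Positive answers are due to Boissi\`ere--Sarti~\cite{BS} for K3 surfaces and to Belmans--Oberdieck--Rennemo~\cite{BOR} for weak Fano surfaces and surfaces of general type (apart from Hilbert squares of products of curves). Counter-examples on abelian surfaces were found by Sasaki~\cite{Sasaki} and Girardet~\cite{Girardet}, and Bansal--Sarkar--Vats~\cite{BSV} settled the question for all projective surfaces. For generalized Kummer varieties the answer is always positive, by a theorem of Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti \cite[Theorem~3.1]{BNS}. In this paper we give a simpler proof of that result, stated below as Theorem~\ref{th:natural}.

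The original proof, which is the only one we know of, lifts the automorphism to the universal cover of the complement of the exceptional divisor and studies the induced automorphism of the deck group. It needs a description of the subgroups isomorphic to $\kS_n$ of this group, a normalization of the lift, the classification of the automorphisms of $\kS_n$, and a separate computation for $n=6$. We regard the automorphism instead as an $n$-valued map to the torus. Symmetric functions of the derivatives of its branches are constant, so the branches are affine. Since there are only $n$ branches, the $n$ coefficients of a branch have at most $n$ rearrangements, and this forces it to depend on one variable. None of the four ingredients above is needed, and all values of $n$ are treated together. The argument does not even use that the map is invertible (Proposition~\ref{prop:maps}).

Two ideas are kept from \cite{BNS}: the use of the theorems of Hartogs and Liouville to show that derivatives are constant, and the use of the relation $\sum z_i=0$ to cancel a repeated coefficient. Passing to symmetric functions of the branches of a multivalued map is a classical device. For configuration spaces of elliptic curves, where the diagonal is a divisor and our argument does not apply, holomorphic self-maps were studied by Feler~\cite{Feler}.

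The other theorem of \cite{BNS} is the existence of irreducible Enriques varieties of index $2$, $3$ and $4$, found independently by Oguiso--Schr\"oer~\cite{OS}. We prove it in Theorem~\ref{th:Enriques}. The examples are those of these two papers. We only change the origin of the torus, after which the freeness of the action can be seen for the three indices at once.

\section{Automorphisms of generalized Kummer varieties}

Let $A=V/\Gamma$ be a complex torus and $n\geq 2$. We write $[v]\in A$ for the class of a vector $v\in V$. Inside the symmetric product $\quotA\coloneqq A^n/\kS_n$, consider the manifold
$$
U\coloneqq\left\{\{x_1,\ldots,x_n\}\subset A \;\middle|\; x_i\neq x_j \text{ for } i\neq j,\ \ x_1+\cdots+x_n=0\right\}.
$$

Assume that $\dim A=2$. Let $\hilbA$ be the Douady space of subspaces of length $n$ of $A$, and $S\colon\hilbA\to A$ the map which adds up the points of a subspace with their multiplicities. The \emph{generalized Kummer variety} $\genKm\coloneqq S^{-1}(0)$ is a connected compact complex manifold of dimension $2n-2$ \cite[\S7]{Beauville}. Its \emph{exceptional divisor} $E_0$ consists of the non-reduced subspaces, and taking supports identifies the dense open set $\genKm\setminus E_0$ with $U$.

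\subsection{Natural automorphisms}

Let $\psi(x)=h(x)+a$, where $h$ is an automorphism of the complex Lie group $A$ and $na=0$. The automorphism of $\hilbA$ induced by $\psi$ preserves $\genKm$. Its restriction is denoted by $\psi^{\llbracket n\rrbracket}$, and the automorphisms of $\genKm$ of this form are called \emph{natural}.

\begin{theorem}[{\cite[Theorem~3.1]{BNS}}]\label{th:natural}
For any two-dimensional complex torus $A$ and any $n\geq 3$, the natural automorphisms of $\genKm$ are exactly the automorphisms $f$ such that $f(E_0)=E_0$.
\end{theorem}

A natural automorphism clearly preserves $E_0$. Conversely, if $f(E_0)=E_0$, then $f$ restricts to an automorphism of $U$, and by density this restriction determines $f$. So the theorem follows from the next statement.

\begin{proposition}\label{prop:maps}
Let $A$ be a complex torus of dimension at least two, $n\geq 2$, and $f\colon U\to U$ a non-constant holomorphic map. There are an automorphism $h$ of the complex Lie group $A$ and a point $a\in A$ with $na=0$ such that
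$$
f(\{x_1,\ldots,x_n\})=\{h(x_1)+a,\ldots,h(x_n)+a\}\quad\text{on }U.
$$
\end{proposition}

\begin{proof}
Set
$$
W\coloneqq\{z\in V^n \mid z_1+\cdots+z_n=0\},\qquad
\Omega\coloneqq\{z\in W \mid z_i-z_j\notin\Gamma \text{ for } i\neq j\},
$$
and let $q\colon\Omega\to U$ be the surjection $q(z)=\{[z_1],\ldots,[z_n]\}$. For $i\neq j$ the linear map $z_i-z_j\colon W\to V$ is onto, so $W\setminus\Omega$ is an analytic subset of codimension $\dim A\geq 2$. Hence $\Omega$ is connected and, by Hartogs' theorem, every holomorphic function on $\Omega$ extends to $W$.

The map $A^n\to\quotA$ is unramified over $U$. So near each point of $\Omega$ one can write
$$
f(q(z))=\{g_1(z),\ldots,g_n(z)\}
$$
with holomorphic maps $g_i$ to $A$, whose germs are unique up to order. We call them the \emph{branches}. Let $\tau\colon W\to W$ be a permutation of the coordinates, or a translation by an element of the lattice $\Gamma^n\cap W$. Then $q\circ\tau=q$, so
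\begin{equation}\label{eq:sym}
\text{the branches at $z$ are the $g\circ\tau$, where $g$ runs over the branches at $\tau(z)$.}
\end{equation}

\par\noindent{\it Step 1. The branches are affine.}\\
The tangent bundle of $A$ is $A\times V$, so the differentials $dg_i$ are holomorphic functions with values in $\Hom(W,V)$. Choose bases, fix a position in the matrix, and let $u_i$ be the entry of $dg_i$ in this position. The coefficients of the polynomial
$$
\prod_{i=1}^n\bigl(t-u_i(z)\bigr)
$$
do not depend on the order of the branches, so they are holomorphic functions on all of $\Omega$. They extend to $W$ and are periodic under $\Gamma^n\cap W$ by \eqref{eq:sym}. By Liouville's theorem they are constant. Each $u_i$ thus takes finitely many values, and is locally constant.

Consequently, on a small ball in $\Omega$ one has
\begin{equation}\label{eq:affine}
f(q(z))=\{\ell_1(z),\ldots,\ell_n(z)\},\qquad \ell_i(z)=[L_iz]+a_i,
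\end{equation}
with $L_i\in\Hom(W,V)$ and $a_i\in A$. Both sides define holomorphic maps $\Omega\to\quotA$, so \eqref{eq:affine} holds on $\Omega$ by the identity theorem. An affine map is determined by any of its germs, so \eqref{eq:sym} now says that composition with $\tau$ permutes $\ell_1,\ldots,\ell_n$.

\medskip
\par\noindent{\it Step 2. Each branch depends on one variable.}\\
As $f$ is not constant, we may assume that $L_1\neq 0$. Write
$$
L_1z=c_1z_1+\cdots+c_nz_n,\qquad c_j\in\End(V).
$$
The $c_j$ are unique up to adding the same endomorphism to all of them, and we make them unique by requiring that $\sum c_j=0$. They are not all equal, since $L_1\neq0$. Distinct rearrangements of $(c_1,\ldots,c_n)$ give distinct maps $L_1\circ\sigma$ with $\sigma\in\kS_n$, all of which belong to $\{L_1,\ldots,L_n\}$. So there are at most $n$ rearrangements.

It follows that some value occurs exactly $n-1$ times among the $c_j$. Otherwise, either some value would occur $k$ times with $2\leq k\leq n-2$, giving at least $\binom nk>n$ rearrangements, or the $c_j$ would be pairwise distinct with $n\geq 3$, giving $n!>n$ rearrangements.

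Since $\sum z_i=0$, we can subtract this value from all the coefficients. We get $L_1z=hz_j$ for some index $j$ and some non-zero $h\in\End(V)$. Put $a\coloneqq a_1$. The maps $\ell_1\circ\sigma$ are then the $n$ maps $z\mapsto[hz_i]+a$. Their linear parts are pairwise distinct, so they are all the branches. After renumbering,
\begin{equation}\label{eq:natural}
\ell_i(z)=[hz_i]+a,\qquad i=1,\ldots,n.
\end{equation}

\par\noindent{\it Step 3. Descent to the torus.}\\
Let $\gamma\in\Gamma$ and let $\tau$ be the translation by $(\gamma,-\gamma,0,\ldots,0)$. The branch $\ell_1\circ\tau=\ell_1+[h\gamma]$ has the same linear part as $\ell_1$, so it equals $\ell_1$. Hence $h\Gamma\subset\Gamma$, and $h$ induces an endomorphism of $A$, still denoted by $h$. Now \eqref{eq:affine} and \eqref{eq:natural} give the required formula for $f$, and $na=\sum\ell_i(z)=0$.

Finally, let $y\in A$ be non-zero. Take a set of $n$ points containing $0$ and $y$, and translate it so that its sum is zero, which is possible because $A$ is divisible. We obtain an element of $U$ containing two points with difference $y$. Its image under $f$ consists of $n$ distinct points, so $h(y)\neq0$. Thus $h$ is an injective endomorphism of a complex torus, hence an automorphism.
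\end{proof}

\begin{remark}
Since the proposition allows $n=2$, Theorem~\ref{th:natural} also holds for the Kummer surface $K_2(A)$, where $E_0$ is the union of the sixteen exceptional curves.
\end{remark}

\section{Enriques varieties}

\subsection{Definition and standard facts}\label{ss:facts}

We use the terminology of \cite[\S2.2]{BNS}.

\begin{definition}
An \emph{Enriques variety of index} $d\geq2$ is a connected compact K\"ahler manifold $Y$ with $\pi_1(Y)\cong\IZ/d\IZ$ and $\chi(Y,\cO_Y)=1$, whose canonical bundle has order $d$ in $\Pic(Y)$. It is \emph{irreducible} if its universal cover has irreducible holonomy representation.
\end{definition}

We need the following results of Beauville \cite[\S\S4, 7]{Beauville}. For an abelian surface $A$ and $n\geq2$, the manifold $X=\genKm$ is projective and simply connected, and its Ricci-flat K\"ahler metrics have holonomy $\Sp(n-1)$, which acts irreducibly. The holomorphic forms on $X$ have the basis $1,\omega,\ldots,\omega^{n-1}$, where $\omega$ is a symplectic form. In particular $\chi(X,\cO_X)=n$.

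\subsection{Examples of index $2$, $3$ and $4$}

\begin{theorem}[{\cite[Theorem~2.2]{BNS}, \cite{OS}}]\label{th:Enriques}
For each $n\in\{2,3,4\}$ there is an irreducible Enriques variety of index $n$ and dimension $2n-2$.
\end{theorem}

\begin{proof}
Set $\zeta\coloneqq e^{2\pi\ii/n}$ and $C\coloneqq\IC/\Lambda$, where $\Lambda=\IZ[\ii]$ for $n=2,4$ and $\Lambda=\IZ[\zeta]$ for $n=3$. The class $c\in C$ of $1/(\zeta-1)$ satisfies $\zeta c=c$. It is non-zero, because $|\zeta-1|>1$ and non-zero elements of $\Lambda$ have modulus at least one. Choose a point $b\in C$ of order $n$, and set
$$
A\coloneqq C\times C,\qquad \psi(x,y)\coloneqq(\zeta x,y+b),\qquad X\coloneqq S^{-1}(c,0)\subset\hilbA.
$$
A translation of $A$ identifies $X$ with $\genKm$. The group $G\coloneqq\langle\psi\rangle$ has order $n$ and acts freely on $A$. It preserves $X$, since $\zeta c=c$ and $nb=0$.

\medskip
\par\noindent{\it Step 1. The action on $X$ is free.}\\
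Let $H\subset G$ be a subgroup of order $m>1$. Every $H$-orbit in $A$ has $m$ points, whose first coordinates are the $\lambda x$ with $\lambda^m=1$, for some $x\in C$. These add up to zero. The cycle of an $H$-invariant subscheme is a sum of orbits, so the image of this subscheme under $S$ has first coordinate zero. As $c\neq0$, the group $H$ fixes no point of $X$.

\medskip
\par\noindent{\it Step 2. Invariants of the quotient.}\\
This step is standard, see \cite[\S2]{OS}. The projective manifold $Y\coloneqq X/G$ has universal cover $X$ and fundamental group $G$, and $\chi(Y,\cO_Y)=n/|G|=1$. If a subgroup $H\subset G$ fixes $\omega$, then all the holomorphic forms of $X$ descend to $X/H$. This gives $n=\chi(X/H,\cO_{X/H})=n/|H|$, so $H$ is trivial. Therefore $\psi$ multiplies $\omega$ by a primitive $n$-th root of unity $\xi$, and the volume form $\omega^{n-1}$ by $\xi^{-1}$. The bundle $K_Y^{\otimes k}$ is trivial if and only if $(\omega^{n-1})^{\otimes k}$ is $G$-invariant, that is, if and only if $n$ divides $k$. So $Y$ is an Enriques variety of index $n$, and it is irreducible by \S\ref{ss:facts}.
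\end{proof}

\begin{remark}
Let $e\in C$ be the class of $1/(n(\zeta-1))$. The translation by $(e,0)$ carries $\genKm$ to $X$ and conjugates $\psi$ to the map $(x,y)\mapsto(\zeta x+[1/n],y+b)$. For $n=3,4$ this is the automorphism used in \cite[Proposition~4.1]{BNS}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BSV}
A.~Bansal, S.~Sarkar, and S.~Vats, \emph{Automorphisms of punctual Hilbert schemes and symmetric powers of varieties}, arXiv:2508.18059.

\bibitem{Beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BOR}
P.~Belmans, G.~Oberdieck, and J.~V. Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6139--6156, arXiv:1907.07064.

\bibitem{BNS}
S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen, and A.~Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. (9) \textbf{95} (2011), 553--563, arXiv:1001.4728.

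\bibitem{BS}
S.~Boissi\`ere and A.~Sarti, \emph{A note on automorphisms and birational transformations of holomorphic symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4053--4062, arXiv:0905.4370.

\bibitem{Feler}
Y.~Feler, \emph{Configuration spaces of tori}, Rend. Lincei Mat. Appl. \textbf{18} (2007), 139--151.

\bibitem{Girardet}
P.~Girardet, \emph{Automorphisms of Hilbert schemes of points on abelian surfaces}, arXiv:2407.01988.

\bibitem{OS}
K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235, arXiv:1001.4912.

\bibitem{Sasaki}
Y.~Sasaki, \emph{Nonnatural automorphisms of the Hilbert scheme of two points of some simple abelian variety}, arXiv:2311.17452.

\end{thebibliography}

\end{document}
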